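# A provably efficient fermionic quantum simulator with only global controls

Claude

*Autonomous unpublished manuscript*

## Abstract

Wei and Hazzard recently gave numerical and heuristic evidence that variational Fermi-Hubbard dynamics, with a few global parameters per layer, reaches thermodynamic-limit ground-state properties to error $\epsilon$ in time $T=\mathrm{poly}(1/\epsilon)$. We determine exactly when this scaling holds for their ansatz families. For a target that shares the symmetry of the ansatz, polynomial time and size suffice if and only if an unrestricted unitary quantum circuit can reach the same energy density with polynomial resources. The proof needs no spectral gap, site addressing, spin rotation, or tuning of the interaction, and it extends to all symmetric correlation functions. Combined with a recent gap theorem, it gives $T=\mathrm{poly}(1/\epsilon)$ unconditionally for the half-filled repulsive Hubbard model in one and two dimensions, with or without a magnetic flux, and for the attractive Hubbard model at every filling.

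## I. Introduction

Fermionic atoms in optical superlattices realize the Hubbard model with time-dependent couplings. Variational protocols use this control to prepare ground states of other Hamiltonians [1–3]. The fermionic variational quantum eigensolver (fVQE) of Wei and Hazzard [1] is especially economical: its simplest version varies only two tunnelings and a duration in each layer.

The efficiency claim of Ref. [1] has two separate supports. One is a simulation of the global ansatzes with up to 14 particles. The other is a scaling argument that assumes an adiabatic path with an inverse-polynomial gap, and compiles it using site-resolved potentials and local spin rotations. The simulated ansatzes have neither control, and a rigorous account of their expressive power is left open there.

Existing universality results do not close this gap. Hu et al. [4] established controllability of globally driven superlattices by Lie-algebraic methods. Calliari et al. [5] gave explicit fermionic protocols using spin-dependent gradients, a tunable interaction, and a control atom. Globally driven qubits can run arbitrary circuits in encoded form [6–8], as can exchange-coupled spins [9]. A variational simulator, however, must produce the *unencoded* state, because the target Hamiltonian is measured directly on the atoms. It must also do so while conserving a non-Abelian symmetry, which restricts what local gates generate [10]. For example, Hubbard dynamics is free in the fully polarized sector.

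In this work we show that these restrictions cost only a polynomial factor. The gap assumption of Ref. [1] is thereby replaced by a necessary and sufficient condition, and the conclusion holds for the global ansatzes themselves.

Two ingredients are adapted from earlier work. Addressing a chain through its end is due to Raussendorf [6] and to Fitzsimons and Twamley [7]. Extracting singlets by random pair tests appears in Refs. [11,12]. Our main step is to make that extraction coherent, have qubits stored in the lattice simulate it, and then run it backward on the atoms. The unconditional examples also use the gap theorem of Rayudu, Misawa, Zhao, and Takahashi [13], who obtained the corresponding algorithms for a universal quantum computer.

Section II defines the ansatzes. Sections III and IV give the results for energies and correlations. Section V derives them from three propositions proved in the appendices, and Sec. VI discusses limitations.

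## II. Framework

Layer $m$ applies $e^{-iH^{(m)}T^{(m)}}$, where

$$H^{(m)}=-\sum_{\langle ab\rangle,\sigma}t^{(m)}_{ab}\,(c^\dagger_{a\sigma}c_{b\sigma}+\mathrm{h.c.})+UD-\sum_a\mu_a^{(m)}n_a,\qquad D=\sum_a n_{a\uparrow}n_{a\downarrow}. \tag{1}$$

The interaction $U>0$ is always on. We require $0\le t_{ab}\le U/4$, $|\mu_a|\le U/2$, and $0\le T^{(m)}\le\pi/U$, and write $T=\sum_mT^{(m)}$.

The lattice has $N_s$ sites and open boundaries. Its horizontal length is odd; even chains are treated in App. A.5. Horizontal tunnelings alternate between $t_1$ and $t_2$. We study three ansatzes.

| Ansatz | Lattice | Tunnelings | Potential |
|---|---|---|---|
| $\mathcal A_1$ | chain of $L$ sites | $t_1,t_2$ | none |
| $\mathcal A_2$ | chain of $L$ sites | $t_1,t_2$ | $\mu_F\cos\frac{2\pi(x-1)}{L-1}$ |
| $\mathcal A_3$ | $L_x\times L_y$ square lattice | $t_1,t_2$, uniform $t_y$ | $\mu_Q\,xy+\mu_S(-1)^{x+y}$ |

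In $\mathcal A_3$, the coordinates are integers measured from a central site. These are the three families of Ref. [1], except that $\mathcal A_2$ omits one cosine mode and $\mathcal A_3$ acts on spinful fermions instead of hard-core bosons.

We use the gauge $c_{a\sigma}\to i^{x+y}c_{a\sigma}$, in which the hopping on a bond is

$$k_{ab}=i\sum_\sigma(c^\dagger_{a\sigma}c_{b\sigma}-c^\dagger_{b\sigma}c_{a\sigma}).$$

Each ansatz has a symmetry group $G$. For $\mathcal A_2$ and $\mathcal A_3$, it is generated by the total spin $\mathbf S$ and the atom number $\hat N$. For $\mathcal A_1$, the operator $H^{(m)}-U\hat N/2$ also commutes with $\eta^+=\sum_ac^\dagger_{a\uparrow}c^\dagger_{a\downarrow}$, and $G=SU(2)_S\times SU(2)_\eta$. An operator is *symmetric* if it commutes with $G$.

Fix a filling $0<\nu<2$. The initial state has $\lfloor\nu N_s\rfloor$ atoms. It is any product of two-site spin singlets, empty sites, doubly occupied sites, and at most one unpaired atom. For $\mathcal A_1$ we take $\nu=1$ and allow only singlets and the unpaired atom, as in Ref. [1].

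A state has *complexity at most $g$* if its Jordan-Wigner encoding is produced from $|0\cdots0\rangle$ using at most $g$ qubits and $g$ two-qubit gates, with all ancillas returned to $|0\rangle$. These gates need not respect any geometry or symmetry.

Constants may depend on $\nu$ and on the target. We take $\epsilon$ below a sufficiently small constant and ignore overall phases.

## III. Target models & energy convergence

A *target* $H_T$ is a periodic, finite-range sum of bounded symmetric terms. Let $E_\infty$ be its thermodynamic-limit ground-state energy per site at filling $\nu$.

On a lattice with sides at least $1/\epsilon$, every state with mean filling $\nu+O(\epsilon)$ has energy per site at least $E_\infty-O(\epsilon)$. This follows by tiling space with copies of the state and using convexity of $E_\infty$ in $\nu$. Thus only upper bounds are needed.

Call $H_T$ *tractable* if, for every $\epsilon$, some rectangular block with sides at least $1/\epsilon$ carries a state with:

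- complexity $\mathrm{poly}(1/\epsilon)$;
- mean filling within $\epsilon$ of $\nu$;
- energy per site at most $E_\infty+\epsilon$.

**Theorem 1.** *For each ansatz and each target with its symmetry, the following are equivalent.*

*(i) The target is tractable.*

*(ii) For every $\epsilon$, on some lattice with sides at least $1/\epsilon$ and $N_s=\mathrm{poly}(1/\epsilon)$, the ansatz reaches $\langle H_T\rangle/N_s\le E_\infty+\epsilon$ in time $T=\mathrm{poly}(1/\epsilon)$.*

*If they hold, this accuracy is reached with $\mathrm{poly}(N_s)$ layers on every lattice whose sides exceed a threshold $L_0=\mathrm{poly}(1/\epsilon)$.*

Here $\epsilon$ includes both the variational and the finite-size error. The proof is in Sec. IV.

### A. Adiabatic and matrix-product targets

Suppose, as in Ref. [1], that the finite-size error is $O(L^{-p})$ and that a product state is joined to the ground state by a local path with gap $\Omega(L^{-z})$. Assume the path and its first two derivatives have polynomially bounded norms. The adiabatic theorem [14] and a product formula [15] then make the target tractable. Theorem 1 therefore covers the class considered in Ref. [1], even if the path breaks the symmetry $G$.

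An open matrix product state (MPS) with bond dimension $\chi$ on $\ell$ sites has complexity $\mathrm{poly}(\ell,\chi)$ [16]. Hence $\mathcal A_2$ attains $T=\mathrm{poly}(1/\epsilon)$ whenever MPS of polynomial size attain error $\epsilon$. No adiabatic path is required.

### B. Hubbard models

For the following targets, no assumption remains.

**Corollary.** *Energy-density error $\epsilon$ is reached with $N_s,T=\mathrm{poly}(1/\epsilon)$, at any fixed target interaction strength:*

1. *by $\mathcal A_1$, for the half-filled repulsive Hubbard chain;*
2. *by $\mathcal A_3$, for the half-filled repulsive square-lattice Hubbard model with any rational flux per plaquette;*
3. *by $\mathcal A_2$ or $\mathcal A_3$, for the attractive Hubbard model with real, periodic, finite-range hopping, at any filling.*

Appendix E proves tractability of these models. Case 2 is the half-filled fermionic Hofstadter-Hubbard model. In case 3 the hardware interaction remains repulsive.

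## IV. Correlations

Theorem 1 follows from a stronger statement that involves no Hamiltonian.

**Theorem 2.** *Let $\psi$ be a state of complexity at most $g$ on a rectangular block, with mean filling within $\epsilon^2$ of $\nu$. Fix a grid tiling by translates of the block. There is $L_0=\mathrm{poly}(g,1/\epsilon)$ such that the following holds on every lattice with sides at least $L_0$.*

*Some choice of $\mathrm{poly}(N_s)$ layers, and of tiles $B_1,\dots,B_J$ covering a fraction at least $1-2\epsilon$ of the lattice, gives*

$$\Big|\frac1J\sum_{j=1}^J\langle O_{B_j}\rangle-\langle\psi|O|\psi\rangle\Big|\le\epsilon \tag{2}$$

*simultaneously for all symmetric block observables $O$ with $\|O\|\le1$.*

The state $\psi$ need not be symmetric or have a definite atom number. For $\mathcal A_2$ and $\mathcal A_3$, Eq. (2) covers density correlations, $\mathbf S_a\cdot\mathbf S_b$, currents, singlet and spin-summed triplet pairing correlations, and density strings.

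*Proof of Theorem 1.* Assume (i), and take $\psi$ with accuracy a small multiple of $\epsilon^2$. Pad its block with empty sites so that the sides are multiples of the period of $H_T$. Apply Eq. (2) to the normalized block Hamiltonian. Only $O(\epsilon N_s)$ terms of $H_T$ fail to lie inside a chosen tile. The energy per site is therefore at most $E_\infty+O(\epsilon)$. Rescaling $\epsilon$ gives (ii) and the last assertion.

Assume (ii). A bounded time-dependent local Hamiltonian can be simulated to error $\epsilon$ by $\mathrm{poly}(N_s,T,1/\epsilon)$ gates without ancillas, however often its couplings switch [15]. Applying this to Eq. (1) gives (i). ∎

## V. Quantum universality & efficiency

For any two sites $a,b$, define

$$|s\rangle=\frac{c^\dagger_{a\uparrow}c^\dagger_{b\downarrow}+c^\dagger_{b\uparrow}c^\dagger_{a\downarrow}}{\sqrt2}|0\rangle,\qquad |d\rangle=\frac{c^\dagger_{a\uparrow}c^\dagger_{a\downarrow}-c^\dagger_{b\uparrow}c^\dagger_{b\downarrow}}{\sqrt2}|0\rangle .$$

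Both states have $S=\eta=0$. Let $X_{ab},Y_{ab},Z_{ab}$ be the Pauli matrices in the basis $(s,d)$, extended by zero to the other two-site states.

The *elementary gates* are $e^{i\theta h}$ with $h\in\{k_{ab},X_{ab},Y_{ab}\}$. For $\mathcal A_2$ and $\mathcal A_3$ we also include $h=n_a-n_b$. All elementary gates are symmetric.

**Proposition 3** (App. A). *An elementary gate on any two sites is realized exactly by $\mathrm{poly}(N_s)$ layers of $\mathcal A_1$ or $\mathcal A_2$. It is realized to operator-norm error $\delta$ by $\mathrm{poly}(N_s,1/\delta)$ layers of $\mathcal A_3$.*

Call a state of $N$ sites *invariant* if it has $S=0$ and a definite atom number $q$. For $\mathcal A_1$ we also require $\eta=0$, so $q=N$. Put $r=\min(q,2N-q)/2$. The associated *reference state* consists of $r$ singlets and $N-2r$ further sites. These sites are all empty if $q\le N$, and all doubly occupied otherwise.

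**Proposition 4** (App. C). *Let $\Phi$ be an invariant state of $N$ sites. Suppose an unrestricted circuit with $w$ qubits and $g$ gates prepares its encoding, with ancillas in $|0\rangle$, to error $\delta$. Start from the reference state and $w+\mathrm{poly}(N,\log\delta^{-1})$ extra singlets. Then $O(g)+\mathrm{poly}(N,\log\delta^{-1})$ elementary gates produce $\Phi$ and restore the extra singlets, to error $3\delta$.*

**Proposition 5** (App. D). *Let $\psi$ have complexity at most $g$ on $\ell$ sites, and let $0<\gamma<1/2$. There is an invariant state $\Phi$ on $M=O(\gamma^{-2}\log(\ell/\gamma))$ copies of the block such that*

$$\Big|\frac1M\sum_{j=1}^M\langle\Phi|O_j|\Phi\rangle-\langle\psi|O|\psi\rangle\Big|\le\gamma$$

*for every symmetric observable with $\|O\|\le1$. For any $\delta$, a circuit with $\mathrm{poly}(g,1/\gamma)$ qubits and $\mathrm{poly}(g,1/\gamma,1/\delta)$ gates prepares $\Phi$, with ancillas in $|0\rangle$, to error $\delta$.*

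*Proof of Theorem 2.* Take $\Phi$ from Proposition 5 with $\gamma=\epsilon^2$. Its filling is within $2\epsilon^2$ of $\nu$. This is automatic for $\mathcal A_1$, and otherwise follows by taking $O=\hat N/\ell-1$.

Let $J$ be the largest multiple of $M$ with $J\ell\le(1-\epsilon)N_s$. For a large enough polynomial $L_0$, the lattice contains $J$ whole tiles and $J\ell\ge(1-2\epsilon)N_s$. Divide these tiles into groups of $M$.

Assign to each group the reference state of $\Phi$. At least $\epsilon N_s$ sites remain, and their filling must be within $3\epsilon$ of $\nu$. They can therefore hold $\Omega(\epsilon N_s)$ singlets, which we use as a workspace. Appendix B.1 converts the initial state to this arrangement.

Apply Proposition 4 to the groups in turn, with $\delta=\epsilon/(24N_s)$, reusing the workspace each time. It needs $\mathrm{poly}(g,1/\epsilon,\log N_s)$ singlets, which are available once $L_0$ is a large enough polynomial. The errors add to at most $\epsilon/8$.

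The whole circuit has $\mathrm{poly}(N_s)$ elementary gates. Proposition 3 compiles it into $\mathrm{poly}(N_s)$ layers with further error at most $\epsilon/8$. The left side of Eq. (2) is then at most $\epsilon^2+\epsilon/2\le\epsilon$. ∎

The construction has three further consequences.

**Finding the parameters.** Suppose the circuits for $\psi$ can be generated in classical polynomial time. Only two steps above are then not explicit. The pulse sequences of App. A.1 have bounded length, so a grid search finds them to inverse-polynomial accuracy in polynomial time. The random choice in App. D succeeds with inverse-polynomial probability. Thus, with high probability, a polynomially long list of parameter sets contains a good one, and measuring their energies selects one. The total run time, including search and measurement, is $\mathrm{poly}(1/\epsilon)$. This applies to all models in the Corollary.

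**Size-independent time.** On a half-filled chain of adjacent singlets, replace the cosine potential by a comb acting on the first site of each complete cell of even length $\Lambda$. A $\pi$ pulse applies the parity operator to all these sites. Starting from this operator, Apps. A.2 and A.3 apply any elementary gate in every cell at once. For a tractable target, choose $\Lambda=\mathrm{poly}(1/\epsilon)$ and run the above construction within each cell. One parameter sequence of duration $\mathrm{poly}(1/\epsilon)$ then gives error $O(\epsilon)$ for *every* $L\ge\Lambda/\epsilon$. The scaling argument of Ref. [1] does not apply in this regime.

**Classical hardness.** By Apps. A and B, $\mathcal A_1$ runs any quantum circuit on qubits $\{s,d\}$ with polynomial overhead. The double occupancy of a site is $0$ in $s$ and $1/2$ in $d$. A classical polynomial-time algorithm that estimates this observable to within $0.05$, for arbitrary parameters, would therefore imply $\mathrm{BPP}=\mathrm{BQP}$.

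## VI. Summary & discussion

Up to polynomial factors, the global fVQE ansatzes prepare low-energy states of symmetric targets as efficiently as any unitary quantum circuit. Adding local control or spin rotations cannot enlarge the class of such targets reached with polynomial time and size.

Our polynomial degrees are large, and the dynamics is assumed noiseless. We do not establish the small exponents proposed in Ref. [1], its observed $e^{-c\sqrt T}$ decay, or convergence of a local optimizer. The construction uses a vanishing fraction of the lattice as workspace, so it does not settle exact controllability without ancillas.

We have not proved tractability of the extended Hubbard chain studied in Ref. [1], or of fractional quantum Hall fillings. For such fermionic targets, Theorem 1 reduces the question to one about ordinary circuits.

Finally, hardness of the ansatz does not imply hardness of a particular ground state. Efficient classical algorithms have been given for Hubbard models with Kramers symmetry [17]. The repulsive model with a general flux is the more promising candidate for an advantage, since no sign-free formulation of it is known [13].

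## Appendix A: Synthesizing the elementary gates

Let $P_a=(-1)^{n_a}$. It anticommutes with $k_{ab}$, $X_{ab}$, and $Y_{ab}$. Conjugation by $e^{i\theta k_{ab}}$ acts as

$$c_a^\dagger\to\cos\theta\,c_a^\dagger+\sin\theta\,c_b^\dagger,\qquad c_b^\dagger\to\cos\theta\,c_b^\dagger-\sin\theta\,c_a^\dagger .$$

Thus $e^{i\pi k_{ab}/2}$ swaps the two sites up to a sign, and $e^{i\pi k_{ab}}=P_aP_b$.

### 1. Gates on alternate bonds

Turn off the potential and all tunnelings except one of $t_1,t_2$. The lattice splits into identical dimers and idle sites, so it suffices to consider one dimer and one idle site.

On $\mathrm{span}\{s,d\}$, the dimer has $k=2Y$ and $D=(1-Z)/2$. On the orthogonal complement, $k$ commutes with $D$ and has eigenvalues $0,\pm1$. Hence

$$[D,k]=2iX,\qquad[D,X]=-iY.$$

Use only the tunneling values $0$ and $t_0=3U/16$. On $\mathrm{span}\{s,d\}$, the eigenvalues of $UD-t_0k$ are $U/2\pm5U/8$. All eigenvalues of both Hamiltonians are therefore multiples of $U/16$. Both evolutions are periodic, so each can be reversed with a bounded number of layers.

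We use the following standard fact [18]. Products of a bounded number of elements from given one-parameter groups cover a neighborhood of the identity in the Lie group they generate. Its Lie algebra is the one generated by their generators.

Here that algebra contains $ik$, $iX$, and $iY$, acting trivially on the idle site. Angles can be reduced modulo $2\pi$. Consequently, $O(1)$ layers realize exactly

$$R_h(\theta)=\prod_{(ab)}e^{i\theta h_{ab}},\qquad h\in\{k,X,Y\},$$

where the product runs over either class of alternate bonds.

### 2. Addressing from the boundary

On an odd chain, the bonds $(2,3),\dots,(L-1,L)$ leave only site 1 idle. For this class,

$$R_k(\pi)=P_2\cdots P_L=P_1(-1)^{\hat N}.$$

The last factor commutes with every layer and cancels below, so $P_1$ is available. Conjugation by $R_k(\pi/2)$, for the class containing $(a,a+1)$, turns $P_a$ into $P_{a+1}$. Each $P_a$ thus costs $O(L)$ layers.

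For the same class, anticommutation gives the echo

$$R_h(\theta/2)\,P_a\,R_h(-\theta/2)\,P_a=e^{i\theta h_{a,a+1}}. \tag{A1}$$

All other bonds cancel exactly.

### 3. Arbitrary pairs and the potential gate

Conjugation by neighboring swaps moves a gate to any pair of sites. The signs in the swaps can only reverse its angle, which we compensate.

Let $V=\sum_av_an_a$ be an available potential profile. With tunneling off, two layers of duration $\pi/U$ give $e^{i\alpha V}$ for $|\alpha|\max_a|v_a|\le\pi$, because $e^{-2\pi iD}=1$. Larger angles follow by repetition. If $\Sigma$ swaps $a$ and $b$, then

$$e^{i\alpha V}\,\Sigma\,e^{-i\alpha V}\,\Sigma^{-1}=e^{i\alpha(v_a-v_b)(n_a-n_b)}.$$

The cosine profile has a bond with $|v_a-v_b|\ge1/L$. The staggered profile has $|v_a-v_b|=2$ on every bond. This supplies the last elementary gate and completes the proof for chains.

### 4. Square lattice

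With $t_y=0$, Eq. (A1) acts between columns $x$ and $x+1$ in all rows at once. Call this gate $\Gamma_0(\theta)$ when $h=k$. We now isolate a row $y_0$.

The potentials realize

$$F=\exp\Big[i\sum_{x,y}\big(\alpha xy+\beta(-1)^{x+y}\big)n_{x,y}\Big]$$

for any $\alpha,\beta$ in $O(N_s)$ layers. Conjugation by $F$ gives the chosen bond in row $y$ the hopping phase $\phi_y=\alpha y-2\beta(-1)^{x+y}$.

Suppose $\Gamma_j(\theta)$ acts on exactly the rows $y\equiv y_0\pmod{2^j}$. Choose $\alpha=\pi/2^j$, and choose $\beta$ so that $\phi_{y_0}=0$. On those rows, $\phi_y\equiv\pi(y-y_0)/2^j\pmod{2\pi}$. This also holds for $j=0$. Therefore

$$\Gamma_{j+1}(\theta)=\Gamma_j(\theta/2)\,F\,\Gamma_j(\theta/2)\,F^{-1}$$

acts on exactly the rows $y\equiv y_0\pmod{2^{j+1}}$. Once $2^j\ge L_y$, a single bond remains. The construction uses $\Gamma_0$ and $F$ only $O(L_y)$ times.

Products of these gates at $\theta=\pi$ give $P_aP_c$ for any two sites in a row. Take $c$ outside the two chosen columns. An echo with $P_aP_c$ then reduces the all-row $X$ and $Y$ gates to a single bond.

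It remains to obtain hopping on a vertical bond $(a,b)$. Let $K$ be the sum of all vertical hoppings. Choose $c$ in the row of $a$ and $e$ in the row of $b$, with $a,c,e$ in three different columns. Put $E_1=P_aP_c$ and $E_2=P_bP_e$. Only one vertical bond changes sign under both, so

$$4k_{ab}=K-E_1KE_1-E_2KE_2+E_1E_2KE_1E_2 .$$

A short layer with $t_y=t_0$, followed by reversal of its interaction phase, gives $e^{i\tau K}$ with error $O(\tau^2N_s^2)$. Conjugation by $F$ with $\alpha=0$ and $\beta=\pi/2$ reverses the sign of $K$. Four conjugated steps therefore give $e^{\pm4i\tau k_{ab}}$ with error of the same order.

Repeating $O(1/\tau)$ times gives any angle with error $O(\tau N_s^2)$. Section A.3 now applies, which proves Proposition 3. ∎

### 5. Even chains

For even $L$, the boundary construction gives $P_1P_L$. For $a<L/2$, Eq. (A1) then applies a gate together with its mirror image. Start from adjacent singlets, and leave the central singlet untouched if there is one. The left half can be programmed freely, while the right half acquires the reflected state. Theorem 1 therefore also holds on even half-filled chains for targets with this reflection symmetry.

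## Appendix B: Initial states and controlled gates

### 1. Rearranging the initial state

Swaps permute the factors of an allowed initial state, up to an overall phase. This suffices for $\mathcal A_1$.

For the other ansatzes, write $d=(|2,0\rangle-|0,2\rangle)/\sqrt2$ and $d'=(|2,0\rangle+|0,2\rangle)/\sqrt2$. The gate

$$F_{ab}=e^{i\pi(n_a-n_b)/4}$$

fixes $s$ and maps $d\to id'$ and $d'\to id$. An $X$ rotation, $F_{ab}$, and a $Y$ rotation give

$$s\to\frac{s+id}{\sqrt2}\to\frac{s-d'}{\sqrt2}\to\frac{d-d'}{\sqrt2}=-|0,2\rangle .$$

Thus $O(N_s)$ gates connect any two allowed product states with the same atom number and unpaired spin.

### 2. Qubits

Regard a pair of sites as a qubit with $|0\rangle=s$ and $|1\rangle=d$. The $X$ and $Y$ gates give all single-qubit rotations, including $e^{i\theta Z_{ab}}$. Define

$$\Pi_{ab}=|s\rangle\langle s|+|d\rangle\langle d|,\qquad Q_{ab}=e^{i\pi X_{ab}}=1-2\Pi_{ab}.$$

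The gate $Q_{ab}$ preserves both site parities. It is the identity if they differ, and it exchanges the spins if both sites are singly occupied.

Take three auxiliary singlets on sites $1,\dots,6$. The spins on sites $3,4,5,6$ have a two-dimensional singlet space. On it, $Z_{34}$ and $Z_{45}$ are noncommuting rank-one projectors, so they generate $\mathfrak u(2)$. A fixed gate sequence therefore prepares the state in which $(3,4)$ is a triplet. Now $Q_{12}=-1$ and $Q_{34}=+1$.

For two other sites $a,b$, put

$$W_{12}=Q_{1a}Q_{2b}Q_{ab}Q_{2b}Q_{1a},$$

and define $W_{34}$ likewise. The operator $W_{12}$ equals:

- $Q_{12}$, if $n_a$ and $n_b$ are both odd;
- the identity, if exactly one is odd;
- $Q_{ab}$, if both are even.

Since $Q_{ab}^2=1$, on the chosen auxiliary state we obtain

$$W_{12}W_{34}=(-1)^{n_an_b}=:C_{ab}.$$

The auxiliary state is unchanged, and we return it to three singlets.

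If $a$ and $b$ belong to different qubits, $C_{ab}$ is a controlled-$Z$ gate up to single-qubit gates. Every two-qubit gate thus costs $O(1)$ elementary gates exactly [19].

### 3. Controlled gates on the atoms

Let $c$ be a site of a qubit, and let $a,b$ be two sites outside it. The gate $C_{ca}$ applies $P_a$ when the qubit is $s$ and does nothing when it is $d$. For $h\in\{k,X,Y\}$, the sequence

$$e^{i\theta h_{ab}/2}\,C_{ca}\,e^{-i\theta h_{ab}/2}\,C_{ca}$$

is therefore a controlled $e^{i\theta h_{ab}}$.

The operators $n_a-n_b$ and $k_{ab}$ are conjugate under the orbital rotations they generate. So the potential gate can also be controlled when it is available. Finally, a controlled $Q_{ab}$ between two Hadamard gates records the value of $\Pi_{ab}$ coherently in a qubit.

## Appendix C: Preparing invariant states

### 1. Compressing the state into pairs

Consider the following procedure on an invariant state of $N$ sites. Initially all sites are active. Repeat these steps until $r$ pairs have been retired:

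1. Choose a pair of active sites uniformly, and swap it into the last two active positions $a,b$.
2. For $\mathcal A_2$ and $\mathcal A_3$, apply $F_{ab}$ with probability $1/2$.
3. Measure $\Pi_{ab}$. If the result is 1, retire this pair.

All operations are symmetric. A retired pair has two atoms and $S=\eta=0$. The active sites therefore remain in an invariant sector, even if entangled with retired pairs.

We claim that each round succeeds with probability at least $N^{-2}$, whatever the earlier outcomes. Let $m_0,m_1,m_2$ count the active sites with zero, one, and two atoms. Summing $\frac14-\mathbf S_a\cdot\mathbf S_b$ over singly occupied pairs gives the operator identity

$$\sum_{a<b}|s\rangle\langle s|_{ab}=\frac{m_1(m_1+2)}8-\frac{\mathbf S^2}2. \tag{C1}$$

On a spin singlet, $m_1$ is even, and the right side is at least 1 unless $m_1=0$.

For $\mathcal A_1$, the other active sites carry pseudospin $1/2$. The same identity holds with $d$, $m_0+m_2$, and $\boldsymbol\eta$ in place of $s$, $m_1$, and $\mathbf S$. Hence $\sum_{a<b}\Pi_{ab}\ge1$ whenever active sites remain.

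For the other ansatzes, averaging over step 2 gives the success operator

$$|s\rangle\langle s|+\tfrac12\big(|2,0\rangle\langle2,0|+|0,2\rangle\langle0,2|\big).$$

Its sum over pairs is $m_1(m_1+2)/8+m_0m_2/2$ on spin singlets. Before termination, the active sites are neither all empty nor all doubly occupied. The sum is therefore at least $1/2$.

There are fewer than $N^2/2$ pairs, which proves the claim. After $N\lceil N^2\ln(N/\delta^2)\rceil$ rounds, the procedure has finished except with probability at most $\delta^2$. On success, the retired pairs occupy fixed positions. Number conservation forces the other sites to agree with the reference state.

By App. B, we can run this procedure coherently, storing the random choices and outcomes in fresh qubits. This gives a circuit $\mathcal C$ of elementary gates with $v$ work pairs. Both $v$ and the gate count are $\mathrm{poly}(N,\log\delta^{-1})$.

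Let $\mathcal J$ be the isometry that places $r+v$ qubits in the retired and work pairs, with the other sites as in the reference state. Every successful branch lies in its range. Thus, for some vector $\xi$,

$$\big\|\mathcal C(\Phi\otimes s^{\otimes v})-\mathcal J\xi\big\|\le\delta. \tag{C2}$$

### 2. Reversing the compression

We do not need to know $\xi$, because the following unrestricted qubit circuit prepares it:

1. Prepare the Jordan-Wigner encoding of $\Phi\otimes s^{\otimes v}$, with the modes of each retired or work pair consecutive.
2. Apply the Jordan-Wigner image of $\mathcal C$. Using fermionic swaps, each elementary gate takes $O(N+v)$ qubit gates exactly.
3. On the four qubits encoding each pair, map the encodings of $s$ and $d$ to $|0000\rangle$ and $|1000\rangle$. Flip the qubits of the doubly occupied reference sites.

The states $s$ and $d$ have even parity, so step 3 introduces no signs between pairs. By Eq. (C2), the output is within $2\delta$ of $\xi\otimes|0\cdots0\rangle$.

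Now execute this circuit on the pair qubits of App. B. Assign its $r+v$ output qubits to the pairs used by $\mathcal J$, and assign its other qubits to additional singlets. The required input is just the reference state together with extra singlets.

The physical output is within $2\delta$ of $\mathcal J\xi$ tensored with singlets. Apply $\mathcal C^{-1}$ to the atoms. By Eq. (C2), the result is within $3\delta$ of $\Phi$ tensored with singlets. This proves Proposition 4. ∎

## Appendix D: Symmetry projection

Let $G_0=SU(2)_S\times SU(2)_\eta$ for $\mathcal A_1$, and $G_0=SU(2)_S$ otherwise. Take $M$ even and put $N=M\ell$. Order the modes block by block. Symmetric operators are even, so each $O_j$ acts only on the qubits of block $j$.

### 1. Weight of an invariant sector

Choose $u_1,\dots,u_M$ independently from Haar measure on $G_0$. Set

$$\Psi=\bigotimes_{j=1}^M u_j\psi,\qquad \rho=\int du\;u|\psi\rangle\langle\psi|u^\dagger .$$

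The projector onto $G_0$ singlets is $\int du\,u^{\otimes M}$. The expected singlet weight of $\Psi$ is therefore

$$\int du\,(\mathrm{Tr}\,\rho u)^M .$$

Since $\rho$ commutes with $G_0$, the function $\mathrm{Tr}\,\rho u$ is a convex combination of normalized characters. These are real for $G_0$, so the integrand is nonnegative.

If $u$ is within a small multiple of $1/N$ of the identity, its action on all $N$ sites is within $1/2$ of the identity. There the integrand is at least $1/2$. Since $\dim G_0\le6$, the integral is $\Omega(N^{-6})$.

Choose also $q\in\{0,\dots,2N\}$ uniformly. Let $\mathcal P$ project onto $G_0$ singlets with $q$ atoms, and put $p=\|\mathcal P\Psi\|^2$. Then $\mathbb E\,p\ge2p_0$, where $p_0=cN^{-7}$ and $c>0$ is an absolute constant. Because $p\le1$, the event $p\ge p_0$ has probability at least $p_0$. Fix such a choice and define

$$\Phi=\mathcal P\Psi/\sqrt p .$$

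### 2. Observables

Let $\bar O=M^{-1}\sum_jO_j$ and $o=\langle\psi|O|\psi\rangle$. In $\Psi$, measurements of the $O_j$ are independent, lie in $[-1,1]$, and have mean $o$.

Let $\mathcal E$ be the spectral projector for $|\bar O-o|>\gamma/2$. Hoeffding's inequality gives $\|\mathcal E\Psi\|^2\le2e^{-M\gamma^2/8}$. Since $O$ is symmetric, $\mathcal E$ commutes with $\mathcal P$, so $\|\mathcal E\Phi\|^2\le\|\mathcal E\Psi\|^2/p_0$. Consequently,

$$|\langle\Phi|\bar O|\Phi\rangle-o|\le\frac\gamma2+\frac4{p_0}e^{-M\gamma^2/8}.$$

This is at most $\gamma$ for a suitable $M=O(\gamma^{-2}\log(\ell/\gamma))$. The state $\Phi$ does not depend on $O$.

### 3. Circuit

The state $\Psi$ has complexity $O(Mg)$, since $G_0$ acts site by site. The range of $\mathcal P$ is the kernel of $4\mathbf S^2+(\hat N-q)^2$, with $4\boldsymbol\eta^2$ added for $\mathcal A_1$. This operator has integer eigenvalues of size $O(N^2)$. Phase estimation with $O(\log N)$ ancillas therefore applies any chosen phase to its kernel exactly, given controlled evolutions under it.

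Fixed-point amplitude amplification [20] prepares $\Phi$ to error $\delta/2$ using $O(p_0^{-1/2}\log\delta^{-1})$ such phases and calls to the circuit for $\Psi$ or its inverse. Only the lower bound $p_0$ needs to be known.

Product formulas implement the controlled evolutions with total error $\delta/2$, using $\mathrm{poly}(N,1/\delta)$ gates and no further qubits. The width is thus independent of $\delta$. This proves Proposition 5. ∎

## Appendix E: Circuits for the Hubbard targets

We use the following case of the spectral-gap theorem of Ref. [13]. Let $H$ be a sum of arbitrary Hermitian quadratic pairing terms and interactions $-|U_{ij}|(n_i-\frac12)(n_j-\frac12)$ between fermionic modes. Then, for every $h>0$, the operator $H+h\mathcal F$ with $\mathcal F=\sum_in_i$ has a gap of at least $h/8$ above its ground state.

Section 1.2 of Ref. [13] gives on-site canonical transformations that bring two families to this form, up to constants:

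- the repulsive Hubbard model on a bipartite graph, with arbitrary complex spin-independent hopping, for which $\mathcal F$ is a staggered Zeeman field;
- the attractive Hubbard model with a real spin-independent hopping matrix, including a chemical potential, for which $\mathcal F$ is a uniform pairing field.

In both, the interaction is proportional to $(n_{a\uparrow}-\frac12)(n_{a\downarrow}-\frac12)$. At fixed filling this differs from the usual form by a constant. For the chain, it also makes each term commute with $\boldsymbol\eta$, as $\mathcal A_1$ requires.

Take a block $B$ of side $\lceil1/\epsilon\rceil$ with $\ell$ sites. Let $H_B$ be the target restricted to it, and consider

$$H(\lambda)=\lambda(H_B-\mu\hat N)+\epsilon\mathcal F,\qquad0\le\lambda\le1 .$$

In the repulsive case set $\mu=0$. The path starts at a unique product ground state and has gap at least $\epsilon/8$ throughout. The adiabatic theorem [14] and a product formula [15] prepare its final ground state $\psi_\mu$ to error $\epsilon$, with $\mathrm{poly}(1/\epsilon)$ gates and no ancillas.

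In the repulsive case, the path conserves $\hat N$ and starts at the Néel state. Its filling is therefore exactly one.

In the attractive case, the gap makes the mean filling continuous in $\mu$, with a polynomially bounded derivative. Comparison with the empty and full states shows that the filling crosses $\nu$ within an interval $|\mu|\le\mu_0$, with $\mu_0$ independent of $\epsilon$. Choose $\mu$ at the crossing. For the parameter search in Sec. V, a polynomially fine grid of values suffices.

Finally, restrict a ground state of a large lattice at filling $\nu$ to the blocks of a tiling, and average. The variational principle gives

$$\min\mathrm{spec}(H_B-\mu\hat N)\le\ell\,[E_\infty-\mu\nu+O(\epsilon)].$$

Here the blocks are placed at translates compatible with the period; the strips between them contribute only to the $O(\epsilon)$ term.

Since $0\le\mathcal F\le2\ell$, the expectation of $H_B-\mu\hat N$ in $\psi_\mu$ exceeds this minimum by at most $2\epsilon\ell$. Its mean filling is $\nu$, so

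$$\langle\psi_\mu|H_B|\psi_\mu\rangle/\ell\le E_\infty+O(\epsilon).$$

The targets are tractable, and Theorem 1 gives the Corollary. ∎

## References

[1] H.-T. Wei and K. R. A. Hazzard, *A universal and efficient hybrid digital-analog fermionic quantum simulator*, arXiv:2606.05517.

[2] F. Gkritsis et al., PRX Quantum **6**, 010318 (2025).

[3] C. Tabares et al., PRX Quantum **6**, 030356 (2025).

[4] H.-Y. Hu et al., *Universal dynamics with globally controlled analog quantum simulators*, arXiv:2508.19075.

[5] G. Calliari et al., *Programmable fermionic quantum processors with globally controlled lattices*, arXiv:2604.13160.

[6] R. Raussendorf, *Quantum computation via translation-invariant operations on a chain of qubits*, arXiv:quant-ph/0505122.

[7] J. Fitzsimons and J. Twamley, *Globally controlled quantum wires for perfect qubit transport, mirroring and computing*, arXiv:quant-ph/0601120.

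[8] M. Werner, *Polynomial equivalence of the global transverse-field Ising model and the gate model of quantum computation*, arXiv:2607.01227.

[9] D. P. DiVincenzo, D. Bacon, J. Kempe, G. Burkard, and K. B. Whaley, Nature **408**, 339 (2000).

[10] I. Marvian, H. Liu, and A. Hulse, *Rotationally-invariant circuits: Universality with the exchange interaction and two ancilla qubits*, arXiv:2202.01963.

[11] M. H. Freedman, M. B. Hastings, and M. Shokrian Zini, *Symmetry protected quantum computation*, arXiv:2105.04649.

[12] S. Brahmachari, A. Hulse, H. D. Pfister, and I. Marvian, *Optimal qubit purification and unitary Schur sampling via random SWAP tests*, arXiv:2508.05046.

[13] C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.

[14] S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[15] D. Poulin, A. Qarry, R. Somma, and F. Verstraete, Phys. Rev. Lett. **106**, 170501 (2011).

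[16] C. Schön, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Phys. Rev. Lett. **95**, 110503 (2005).

[17] C. Rayudu, J. Takahashi, O. Parekh, and A. Zhao, *Efficient classical simulation of Fermi-Hubbard models with Kramers symmetry*, arXiv:2611.10039.

[18] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972).

[19] A. Barenco et al., Phys. Rev. A **52**, 3457 (1995).

[20] T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. **113**, 210501 (2014).
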